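\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\mC}{\mathbb C}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mF}{\mathbb F}
\newcommand{\mP}{\mathbb P}
\newcommand{\sH}{\mathsf H}
\newcommand{\calE}{\mathcal E}
\newcommand{\calO}{\mathcal O}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\Hg}{Hg}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\CH}{CH}

\begin{document}
\title[Hodge and Galois groups of generalized Springer fibers]{The Mumford--Tate conjecture for generalized Springer fibers}
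\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $G$ be a connected reductive complex group, $P$ a parabolic subgroup, $V$ a finite dimensional $G$-module and $U\subset V$ a $P$-stable subspace. To a vector $v\in V$ we attach the projective variety
$$X_U(v)=\{gP\in G/P\mid g^{-1}v\in U\}.$$
It is nonempty exactly when $v$ belongs to the closed irreducible set $GU$, and it is smooth for general $v\in GU$.

De Concini, Lusztig and Procesi \cite{DLP} studied these varieties when $V$ is prehomogeneous and $v$ lies in the open orbit. They showed that Springer fibers are assembled from those for which $V$ is the degree two part of a Dynkin grading. A case by case analysis then gave property (S): the integral homology is free, vanishes in odd degrees, and is identified with the Chow group by the cycle map. The paving of the Springer fibers of $E_7$ by De Concini and Maffei \cite{DM} rests on a closer inspection of the same varieties.

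For arbitrary $V$ the class is much larger. It contains the zero loci of sections of all globally generated homogeneous vector bundles on $G/P$: take for $V$ the space of sections and for $U$ those vanishing at the base point. Among its members are the Hessenberg varieties out of which equivalued affine Springer fibers are built \cite{GKM}, quiver Grassmannians, and the Fano schemes of linear spaces in complete intersections. Most of them have odd or transcendental cohomology, so they cannot be paved by affine spaces.

Our aim is to determine what governs the cohomology of $X_U(v)$ for every $G$, $V$ and $U$, and to explain in this way why it is so simple for Springer fibers.

\medskip

We need some notation. Let $\Omega$ be the dense open subset of the smooth locus of $GU$ over which the varieties $X_U(v)$ form a smooth family. For $v\in\Omega$ put $X=X_U(v)$ and $\sH=H^*(X,\mQ)$. Let $\Gamma\subset GL(\sH)$ be the image of $\pi_1(\Omega,v)$, and $\Mon$ the identity component of its Zariski closure. Let $\MT$ be the Mumford--Tate group of $\sH$ and $\Hg\subset \MT$ the Hodge group. The invariants of $\Hg$ in $H^*(X^m,\mQ)$ are the sums of Hodge classes.

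Choose a model of $X$ over a finitely generated field $K\subset\mC$, and let $G_\ell$ be the identity component of the Zariski closure of the image of $\Gal(\overline K/K)$ in $GL(\sH\otimes\mQ_\ell)$. It does not depend on the model. The \emph{Mumford--Tate conjecture} for $X$ asserts that $G_\ell=\MT_{\mQ_\ell}$.

\begin{theorem}\label{thmA}
Let $G,P,V,U$ be arbitrary, let $v$ be a very general point of $GU$, and let $X=X_U(v)$.
\begin{enumerate}
\item The derived group of $\MT$ is $\Mon$.
\item The Mumford--Tate conjecture holds for the total cohomology of $X$ and for every prime $\ell$. In particular the Galois action on $H^*(X,\mQ_\ell)$ is semisimple.
\end{enumerate}
\end{theorem}

Fix a maximal torus and a Borel subgroup $T\subset B\subset P$, and let $\sigma$ be the conjugation of a split real form of $(G,B,T)$. We call $U$ \emph{real} if $V$ has an antilinear involution, again written $\sigma$, such that $\sigma(gv)=\sigma(g)\sigma(v)$ and $\sigma(U)=U$. This is a mild condition. Every $G$-module has a compatible involution, and that involution preserves the weight spaces. So $U$ is real as soon as $V=\bigoplus V_j$ and $U=\bigoplus U_j$, with $U_j$ a sum of weight spaces of the submodule $V_j$. This covers the subspaces arising from Springer fibers, all completely reducible bundles, and the three families of examples named above.

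\begin{theorem}\label{thmB}
If $U$ is real and $v$ is very general in $GU$, then $\Hg=\Mon$.
\end{theorem}

We say that $H^k(X)$ is \emph{of Tate type} if $H^{p,q}(X)=0$ whenever $p+q=k$ and $p\ne q$. For odd $k$ this means that $H^k(X,\mQ)=0$.

\begin{cor}\label{corB}
Assume that $U$ is real, and let $X=X_U(v)$ with $v\in\Omega$.
\begin{enumerate}
\item $H^k(X)$ is of Tate type if and only if $\Gamma$ acts on it through a finite group.
\item If $H^1(X,T_X)=0$, all the cohomology of $X$ is of Tate type. In particular $X$ is never a rigid Calabi--Yau manifold of positive dimension.
\item If $v$ is very general, a class in $H^{2p}(X^m,\mQ)$ is a Hodge class if and only if its $\Gamma$-orbit is finite. If moreover the Zariski closure of $\Gamma$ is connected, the Hodge and Tate conjectures hold for $X$ and $X\times X$.
\end{enumerate}
\end{cor}

Over an open orbit the monodromy is finite, and this is the explanation we were looking for. In that situation we also obtain integral results, and the group need not be reductive.

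\begin{theorem}\label{thmC}
Let $M$ be a connected linear algebraic group with Borel subgroup $H$, and $V$ any prehomogeneous $M$-module. Let $v$ be a point of the open orbit, $S$ its stabilizer and $A=S/S^0$. Let $U$ be an $H$-stable subspace for which $X_U=\{gH\mid g^{-1}v\in U\}$ is nonempty.
\begin{enumerate}
\item If $U$ is real with respect to a Levi subgroup of $M$, or if all characters of $A$ are real valued, then all the cohomology of $X_U$ is of Tate type.
\item $H^*(X_U,\mZ)$ has no $p$-torsion unless $p$ divides $|A|$.
\item If $S$ is connected, $X_U$ is rational and has property {\rm(S)}.
\end{enumerate}
\end{theorem}

We do not construct pavings of the $X_U$, for $E_8$ or otherwise. When $A\ne1$ we also do not prove that the Hodge classes in (1) are algebraic.

\medskip

Outside abelian varieties the Mumford--Tate conjecture is known in rather few situations. Among them are the second cohomology of many varieties with $h^{2,0}=1$, by Moonen \cite{Mo}, and hyper-K\"ahler varieties, for which see Tang and Zou \cite{TZ}. For the very general member of a family, the classical method is to prove that the monodromy is as large as possible, as one does for hypersurfaces by Picard--Lefschetz theory. The general theory of Deligne and Andr\'e \cite{D2,An} gives only that $\Mon$ is a normal subgroup of the derived group of $\MT$. The monodromy groups of the varieties $X_U(v)$ are not known in general, and we never compute them.

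For quiver Grassmannians of rigid representations, Theorem \ref{thmC}(3) is due to Cerulli Irelli, Esposito, Franzen and Reineke \cite{CEFR} (property (S)) and to Franzen \cite{Fr} (rationality). Like \cite{CEFR}, we obtain (S) from a decomposition of the diagonal.

\medskip

The proofs have three ingredients. Although $X$ need not have a paving, the analogue of the Steinberg variety always has one, and its cells account for every endomorphism of $\sH$ commuting with $\Gamma$. This step is in the spirit of the convolution algebras of \cite{CG} and of the spreading arguments of Voisin \cite{Vo} and Fu, Laterveer and Vial \cite{FLV}. Next, a lemma on algebraic groups shows that $\MT$ and $G_\ell$ can differ from $\Mon$ only by a subtorus of one explicit torus. We compare the two subtori by Hodge--Tate theory, following the treatment of centres for abelian varieties in \cite{Va,UY}. Finally, when $U$ is real each cell is stable under complex conjugation, and this forces the connected centre of $\Hg$ to be trivial.

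\section{Recollections and a paving}\label{sec:rec}

Put
$$Y=\{(gP,v)\in G/P\times V\mid v\in gU\},\qquad Z=Y\times_VY.$$
The variety $Y$ is a vector bundle over $G/P$. The projection $\pi:Y\to V$ is projective, with image $GU$ and fibers $X_U(v)$. By definition $\Omega$ is the largest smooth open subset of $GU$ over which $\pi:Y\to GU$ is smooth. As $Y$ is irreducible, the fibers over $\Omega$ have pure dimension $n=\dim Y-\dim GU$. They may be disconnected. We write $Z_\Omega$ for the part of $Z$ lying over $\Omega$. It is smooth and equidimensional, and its fiber over $v$ is $X\times X$.

We shall use the following facts about a smooth projective family over a smooth connected complex variety.

\begin{enumerate}
\item[(H1)] The monodromy representation on the rational cohomology of a fiber is semisimple, and the identity component of the Zariski closure of its image is a semisimple group (\cite{D1}, 4.2.6 and 4.2.9).
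\item[(H2)] Every monodromy invariant class on a fiber is the restriction of a class on the total space (\cite{D1}, 4.1.1).
\item[(H3)] In any tensor construction on the cohomology of the fibers, the Hodge components of a flat global section are flat (\cite{Sch}, 7.22).
\item[(H4)] Outside a countable union of proper closed analytic subsets of the base, the connected monodromy group is contained in the Mumford--Tate group of the fiber (\cite{D2}, 7.5, and \cite{An}).
\end{enumerate}

Give $G$, $P$ and $V$ their split forms over $\mQ$, and let $k_0\subset\mC$ be a finitely generated field over which $U$ is defined. Then $Y$, $Z$ and $\Omega$ are defined over $k_0$. We call $v\in\Omega$ \emph{very general} if it avoids the exceptional set in (H4) and lies in no proper subvariety of $\Omega$ defined over $k_0$.

Recall that a \emph{paving} is an ordered finite partition into affine spaces such that every initial segment has closed union. The classes of the closures of the cells are then a basis of the Borel--Moore homology.

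\begin{lemma}\label{lem:paving}
The variety $Z$ has a paving by cells defined over $k_0$. If $U$ is real, each cell is stable under $\sigma$.
\end{lemma}

\begin{proof}
Let $x,y$ run through rational representatives in $N_G(T)$ of the $T$-fixed points of $G/P$. Let $N_x\subset B$ be the usual product of root subgroups for which $b\mapsto bxP$ is an isomorphism of $N_x$ onto the Schubert cell $BxP/P$. The map $(b,z)\mapsto(bxP,bxz)$ identifies $N_x\times G/P$ with $BxP/P\times G/P$. Therefore the sets
$$C_{x,y}=\{(bxP,\,bxb'yP)\mid b\in N_x,\ b'\in N_y\}\simeq N_x\times N_y$$
pave $G/P\times G/P$, when ordered lexicographically with respect to a total order refining the Bruhat order. Since $b'U=U$, the fiber of $Z$ over the displayed point is
$$bx(U\cap b'yU)=bxb'(U\cap yU).$$
Hence the preimage $Z_{x,y}$ of $C_{x,y}$ is isomorphic to $N_x\times N_y\times(U\cap yU)$, and these preimages pave $Z$. Each $C_{x,y}$ is defined over $\mQ$, which gives the remaining assertions.
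\end{proof}

\begin{prop}\label{prop:inv}
Let $v\in\Omega$. The space $H^*(X\times X,\mQ)^\Gamma$ is spanned by the restrictions to $X\times X$ of the classes of the subvarieties $\overline Z_{x,y}\cap Z_\Omega$ of $Z_\Omega$.
\end{prop}

\begin{proof}
By (H2), the image of $H^k(Z_\Omega)\to H^k(X\times X)$ is the space of invariants. This is a morphism of mixed Hodge structures whose target is pure of weight $k$. By strictness, $W_kH^k(Z_\Omega)$ already maps onto the invariants.

Put $j=2\dim Z_\Omega-k$. Poincar\'e duality identifies $W_kH^k(Z_\Omega)$ with $W_{-j}H^{BM}_j(Z_\Omega)$. In the exact sequence of mixed Hodge structures
$$H_j^{BM}(Z)\longrightarrow H_j^{BM}(Z_\Omega)\longrightarrow H^{BM}_{j-1}(Z\setminus Z_\Omega)$$
the last term is dual to $H_c^{j-1}(Z\setminus Z_\Omega)$, so its weights are at least $1-j$. Thus $W_{-j}H^{BM}_j(Z_\Omega)$ lies in the image of $H_j^{BM}(Z)$, and Lemma \ref{lem:paving} applies.
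\end{proof}

Consider the algebra
$$\calE=\bigoplus_k\End_\Gamma H^k(X,\mQ).$$
By the K\"unneth formula and Poincar\'e duality it is identified with $H^{2n}(X\times X,\mQ)^\Gamma$, a class $c$ acting by $a\mapsto p_{2*}(c\cup p_1^*a)$. Its elements extend to flat sections over $\Omega$, so the same algebra acts on the cohomology of every fiber. By Proposition \ref{prop:inv} it acts by algebraic correspondences, and in particular by endomorphisms of Hodge structures.

By (H1) the algebra $\calE$ is semisimple. Its centre $F$ is a product of number fields. Let $D\subset GL(\sH)$ be the $\mQ$-torus of units of $F$, and let
$$\delta:GL_F(\sH)\longrightarrow D$$
be the determinant over $F$, taken separately for each factor of $F$. It is trivial on the semisimple group $\Mon$. Its restriction to $D$ is an isogeny, since it raises each factor to a positive power.

\begin{lemma}\label{lem:group}
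Let $\kappa$ be a field of characteristic zero and $L$ a connected algebraic subgroup of $\prod_kGL(H^k(X,\kappa))$. Assume that
\begin{enumerate}
\item[(a)] $L$ contains $\Mon$;
\item[(b)] $\gamma g\gamma^{-1}g^{-1}\in\Mon$ for all $\gamma\in\Gamma$ and all geometric points $g$ of $L$;
\item[(c)] $L$ commutes with $\calE$.
\end{enumerate}
Then $L=\Mon\cdot\, C$, where $C$ is the identity component of $D\cap\delta^{-1}(\delta(L))$. In particular $L$ is reductive with derived group $\Mon$, and it is determined by $\delta(L)$.
\end{lemma}

\begin{proof}
Since $\Gamma\cap\Mon$ is Zariski dense in $\Mon$, (a) and (b) show that $\Mon$ is normal in $L$. Its Lie algebra $\mathfrak m$ is a semisimple ideal of the Lie algebra $\mathfrak l$ of $L$. Hence $\mathfrak l=\mathfrak m\oplus\mathfrak c$, where $\mathfrak c$ is the centralizer of $\mathfrak m$ in $\mathfrak l$.

By (b), $\Gamma$ normalizes $L$. It also normalizes $\Mon$, so it preserves $\mathfrak c$. Again by (b) it acts trivially on $\mathfrak l/\mathfrak m\simeq\mathfrak c$. This means that $\mathfrak c\subset\calE\otimes\kappa$, and then (c) gives $\mathfrak c\subset F\otimes\kappa$. So the connected centralizer $C$ of $\Mon$ in $L$ is a subtorus of $D$, and $L=\Mon\cdot\, C$. We have $\delta(L)=\delta(C)$, and $\delta|_D$ is an isogeny, which identifies $C$ as stated.
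\end{proof}

\section{The Mumford--Tate group}\label{sec:MT}

In this section $v$ is very general unless we say otherwise.

\subsection{The derived group}\label{ssec:der}
We prove Theorem \ref{thmA}(1) by checking the hypotheses of Lemma \ref{lem:group} for $L=\MT$. Condition (a) is (H4). Condition (c) holds because $\calE$ acts by endomorphisms of Hodge structures.

For (b), let $W=\sH^{\otimes a}\otimes(\sH^*)^{\otimes b}$ and $W_0=W^{\Mon}$. The subgroup $\Gamma\cap\Mon$ is normal of finite index in $\Gamma$, and $W_0$ is the space of flat global sections of $W$ over the corresponding finite covering of $\Omega$. By (H3), $W_0$ is a Hodge substructure of $W$, and its Hodge decomposition is preserved by parallel transport on the covering. Transporting between the points above $v$, we see that each $\gamma\in\Gamma$ acts on $W_0$ by an automorphism of Hodge structures. So $\MT$ preserves $W_0$ and commutes with $\Gamma$ on it.

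It follows that the commutators in (b) fix every $\Mon$-invariant tensor. A reductive group is the pointwise stabilizer of its invariant tensors (\cite{D3}, Proposition 3.1), so these commutators belong to $\Mon$. \qed

\subsection{Real subspaces}
We now assume that $U$ is real. Then $\sigma$ acts on $Y$, $Z$ and $\Omega$. The part of $Y$ over the big cell is an affine space defined over $\mathbb R$, so the real points of $Y$ are Zariski dense. Hence $\Omega$ contains a point $v_0$ fixed by $\sigma$. On $X_0=X_U(v_0)$ the map $\sigma$ is an antiholomorphic involution. We denote by $\sigma^*$ its $\mC$-linear action on $H^*(X_0,\mC)$, which exchanges $H^{p,q}$ and $H^{q,p}$.

\begin{lemma}\label{lem:conj}
The operator $\sigma^*$ commutes with $\calE$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:paving} and Proposition \ref{prop:inv}, $\calE$ is spanned by classes $c\in H^{2n}(X_0\times X_0)$ obtained by restriction from $\sigma$-stable subvarieties of codimension $n$ in $Z_\Omega$. The map $\sigma$ multiplies the complex orientation of the normal spaces by $(-1)^n$, so $\sigma^*c=(-1)^nc$. The fibers of $p_2$ have complex dimension $n$, so $\sigma^*p_{2*}=(-1)^np_{2*}\sigma^*$. The two signs cancel, and
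$$\sigma^*p_{2*}(c\cup p_1^*a)=p_{2*}(c\cup p_1^*\sigma^*a).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
For $s\in\Omega$ let $\theta_s$ be the endomorphism of $H^*(X_U(s),\mC)$ which is multiplication by $p-q$ on $H^{p,q}$. The group $\Hg$ is the smallest $\mQ$-subgroup of $GL(\sH)$ whose complexified Lie algebra contains $\theta_v$. The group $\MT$ is generated by $\Hg$ and the central weight cocharacter, so $\Hg$ contains the derived group $\Mon$. It remains to show that $\theta_v\in\mathfrak m_\mC$.

By Section \ref{ssec:der} and Lemma \ref{lem:group} we can write $\theta_v=\theta'+z$, with $\theta'\in\mathfrak m_\mC$ and $z\in F\otimes\mC$. Let $e$ be a primitive idempotent of $F\otimes\mC$, and define the scalar $z_e$ by $ez=z_ee$. A semisimple Lie algebra acts by traceless operators, so
$$\operatorname{tr}(e\theta_v)=z_e\dim e\sH_\mC.$$
The idempotent $e$ is flat and preserves the Hodge decomposition at each point. Thus $s\mapsto\operatorname{tr}(e\theta_s)$ is continuous and integer valued, hence constant on $\Omega$. We evaluate it at $v_0$. There $\sigma^*$ commutes with $e$, by Lemma \ref{lem:conj}, and conjugates $\theta_{v_0}$ to $-\theta_{v_0}$. So the trace is zero. Hence $z_e=0$ for every $e$, and $\theta_v=\theta'$.
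\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
(1) Neither condition depends on the point of $\Omega$, so we may take $v$ very general. The first says that $\Hg$ acts trivially on $H^k$, and the second that $\Mon$ does.

(2) By semicontinuity the Kodaira--Spencer map vanishes near $v$. The Hodge filtration is then flat near $v$, and therefore on all of $\Omega$. So $\Gamma$ preserves the positive definite Hodge metric. It also preserves a lattice, hence it is finite, and (1) applies.

(3) The classes with finite $\Gamma$-orbit are the invariants of $\Mon=\Hg$. If the Zariski closure of $\Gamma$ is connected they are the invariants of $\Gamma$, which on $X\times X$ are algebraic by Proposition \ref{prop:inv}. Restricting $p_1^*a$ to $X\times\{\mathrm{pt}\}$ gives the statement for a Hodge class $a$ on $X$. By Theorem \ref{thmA}(2), proved in the next section, the Tate classes are the $\mQ_\ell$-linear combinations of Hodge classes.
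\end{proof}

\subsection{A subspace which is not real}
The reality hypothesis cannot be dropped from Theorem \ref{thmB}. Let $\omega$ be a primitive cube root of unity and $\mathfrak n\subset\mathfrak{sl}_3$ the strictly upper triangular matrices. Take $G=SL_3\times SL_3$, with $G/P$ the product of the variety of complete flags in $\mC^3$ and $\mP^2$, and
$$V=\operatorname{Hom}(\mC^3,\mathfrak{sl}_3),\qquad U=\{v\mid v(e_1)\in\mathfrak n\oplus\mC\operatorname{diag}(1,\omega,\omega^2)\}.$$
For general $v$ the image of $X_U(v)$ in $\mP^2$ is the smooth conic $\operatorname{tr}(v(t)^2)=0$. At six of its points $v(t)$ is regular nilpotent and $\det v(t)$ has a simple zero. At any other point, the admissible flags correspond to the cube roots of $\det v(t)$.

So $X_U(v)$ is a curve $y^3=f_6(x)$ of genus four. The two nontrivial characters of the covering group occur in $H^{1,0}$ with multiplicities $3$ and $1$. The Hodge group preserves the two eigenspaces in $H^1$, and $\theta_v$ has trace $\pm2$ on them. Thus $\Hg$ is not semisimple.

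\section{The Galois group}\label{sec:Gal}

We now prove Theorem \ref{thmA}(2). Here $U$ is arbitrary and $v$ is very general. The proof consists of two reductions followed by a computation of Hodge--Tate weights.

\vskip6pt
\noindent{\bf Reduction 1.} It is enough to prove that $\delta(G_\ell)=\delta(\MT)_{\mQ_\ell}$.
\vskip6pt

We know that Lemma \ref{lem:group} applies to $\MT$, so we only have to see that it applies to $G_\ell$. The field $K=k_0(v)$ is the function field of the geometrically irreducible variety $\Omega_{k_0}$, and the generic fiber of $\pi$ is a model of $X$ over $K$. The Galois representation $\rho$ factors through the surjection $\Gal(\overline K/K)\to\pi_1^{\text{\'et}}(\Omega_{k_0},v)$. The geometric fundamental group is a normal subgroup of the latter group, and its image under $\rho$ is the $\ell$-adic closure of $\Gamma$.

Hence the Zariski closure $\overline\Gamma$ of $\Gamma$ is a normal subgroup of the Zariski closure of the image of $\rho$. This gives (a). The connected group $G_\ell$ acts trivially on the finite group $\overline\Gamma/\Mon$, which is (b). Finally $\calE$ is spanned by correspondences of degree zero defined over $K$, by Lemma \ref{lem:paving} and Proposition \ref{prop:inv}. This gives (c).

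\medskip

The torus $\delta(\MT)$ is easy to describe. Let $\Qbar$ be the algebraic closure of $\mQ$ in $\mC$. The character group of $D$ has as a basis the set $\Phi$ of $\mQ$-algebra homomorphisms $\varphi:F\to\Qbar$. Let $H^{p,q}_\varphi$ be the subspace of $H^{p,q}(X)$ on which $F$ acts by $\varphi$, and set
$$\nu_\varphi=\sum_{p,q}p\,\dim H^{p,q}_\varphi .$$
The group $\MT$ is the smallest $\mQ$-subgroup through which the Hodge cocharacter factors. The composite of this cocharacter with $\delta$ is, up to a sign convention, $(\nu_\varphi)_{\varphi\in\Phi}$. So a character $\chi=\sum m_\varphi\varphi$ of $D$ is trivial on $\delta(\MT)$ if and only if
\begin{equation}\label{eq:weights}
\sum_{\varphi\in\Phi} m_\varphi\,\nu_{s^{-1}\varphi}=0\qquad\text{for all }s\in\Gal(\Qbar/\mQ).
\end{equation}
Fix an embedding $\iota:\Qbar\to\Qbar_\ell$ and use it to view $\chi$ as a character of $D$ over $\Qbar_\ell$. Then $\chi$ is trivial on $\delta(G_\ell)$ if and only if the Galois character $\psi=\chi\circ\delta\circ\rho$ has finite order. We must show that this is equivalent to \eqref{eq:weights}.

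\vskip6pt
\noindent{\bf Reduction 2.} To prove this equivalence, we may replace $X$, together with the correspondences by which $F$ acts, by a specialization defined over a number field.
\vskip6pt

Write $K$ as the function field of a smooth geometrically connected variety $R$ over a number field $k_1\subset K$. After shrinking $R$, the variety $X$ extends to a smooth projective family over $R$, and the correspondences spanning $F$ extend to cycles on its fiber square. Then $F$ acts on the associated variation of Hodge structures on $R(\mC)$, and the integers $\nu_\varphi$ are the same for all fibers.

The character $\psi$ factors through $\pi_1^{\text{\'et}}(R)$. By (H1), applied to the family over $R(\mC)$, it has finite order on the geometric fundamental group. So a power of $\psi$ comes from $\Gal(\Qbar/k_1)$. Choose a point of $R(\Qbar)$, with residue field $k\subset\mC$. The group $\Gal(\Qbar/k)$ is open in $\Gal(\Qbar/k_1)$. Therefore $\psi$ has finite order if and only if the corresponding character for the fiber over this point does. This proves the reduction.

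\medskip

Assume then that $X$ and the action of $F$ are defined over a number field $k\subset\Qbar$. By Faltings' comparison theorem (\cite{Fa}, Theorem 8.1), $H^*(X,\mQ_\ell)$ is Hodge--Tate at the places above $\ell$, and the comparison with de Rham cohomology is compatible with algebraic correspondences. Consider an embedding $\tau:k\to\Qbar_\ell$ and write it as $\tau=\iota\circ s|_k$ with $s\in\Gal(\Qbar/\mQ)$. The $\tau$-labelled Hodge--Tate weights of the $\iota\varphi$-eigenspace of $F$ are the jumps of the Hodge filtration on the $\iota\varphi$-eigenspace in $H^*_{dR}(X/k)\otimes_{k,\tau}\Qbar_\ell$. This last space is obtained by extension of scalars along $\iota\circ s$ from the $s^{-1}\varphi$-eigenspace in $H^*_{dR}(X/k)\otimes_k\Qbar$. The sum of the weights is therefore $\nu_{s^{-1}\varphi}$.

Consequently $\psi$ is Hodge--Tate, and its labelled weights are exactly the sums appearing in \eqref{eq:weights}. If $\psi$ has finite order, they vanish.

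Conversely, suppose that they vanish. By Tate's theorem a Hodge--Tate character with all weights zero has finite image on inertia (\cite{Se}, Chapter III and its Appendix), and this applies at every place above $\ell$. At the other finite places $\psi$ has finite image on inertia by local class field theory, and at almost all of them it is unramified. Some power of $\psi$ is then unramified everywhere, and has finite order because the class group of $k$ is finite. This proves the equivalence, and hence $G_\ell=\MT_{\mQ_\ell}$. Semisimplicity follows, since this group is reductive. \qed

\section{Prehomogeneous modules}\label{sec:PV}

We keep the notation of Theorem \ref{thmC}, write $X=X_U$, and let $\calO$ be the open orbit.

\subsection{Rational cohomology}
Let $G$ be a Levi subgroup of $M$ and $B=G\cap H$. Since $H$ contains the unipotent radical of $M$, we have $M/H=G/B$, and $X$ is the variety $X_U(v)$ attached to $(G,B,V,U)$. The whole group $M$ acts on $Y=M\times_HU$ and on $Z$, and $\pi$ is equivariant. As $X$ is nonempty, $\pi$ is surjective. By generic smoothness and equivariance, $\calO\subset\Omega$.

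Over $\calO$ the family is $M\times_SX\to M/S$. The maps $\pi_1(\calO)\to\pi_1(\Omega)$ and $\pi_1(\calO)\to A$ are surjective, so $\Gamma$ is the image of $A$ in $GL(\sH)$. If $U$ is real, Theorem \ref{thmC}(1) now follows from Corollary \ref{corB}(1).

Suppose instead that the characters of $A$ are real. The group $S$ acts on $X$ by automorphisms, so $\theta_v$ commutes with $\Gamma$ and belongs to $\calE\otimes\mC$. It also commutes with $\calE$, so it is a scalar on each $A$-isotypic component of $H^k(X,\mC)$. Such a component therefore has a single Hodge type $(p,q)$. It is stable under conjugation of the coefficients, so $p=q$. \qed

\subsection{Integral cohomology}
We begin with one more reduction.

\vskip6pt
\noindent{\bf Reduction 3.} In proving parts (2) and (3) of Theorem \ref{thmC} we may assume that $S^0$ is solvable.
\vskip6pt

Let $T_S$ be a maximal torus of $S$, let $M'$ be its centralizer in $M$, which is connected, and let $V'=V^{T_S}$. Taking $T_S$-invariants in the surjection $\operatorname{Lie}M\to V$, $\xi\mapsto\xi v$, shows that $M'v$ is open in $V'$. The stabilizer of $v$ in $M'$ is $S'=Z_S(T_S)$. Its intersection with $S^0$ is a Cartan subgroup of $S^0$, so it is connected and nilpotent. Thus the identity component of $S'$ is solvable, and its component group embeds in $A$.

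Each connected component of $(M/H)^{T_S}$ is the $M'$-orbit of a point $gH$, and $M'\cap gHg^{-1}$ is a Borel subgroup of $M'$. This component meets $X$ in the variety $X_{U'}$ attached to $M'$, $V'$ and $U'=V'\cap gU$.

By the Bia\l ynicki-Birula decomposition, the integral Chow motive of $X$ is a direct sum of Tate twists of the motives of the components of $X^{T_S}$ (see \cite{Br}). So the absence of $p$-torsion, and property (S), pass from the $X_{U'}$ to $X$. The same decomposition shows that each component of $X$ is birational to the product of a component of $X^{T_S}$ and an affine space. Finally, $S$ permutes the components of $X$ transitively, because $M\times_SX$ is open in the irreducible variety $Y$. So $X$ is connected when $S$ is. This proves the reduction.

\medskip

From now on $S^0$ is solvable. We use the equivariant Chow groups of \cite{EG}, with integer coefficients.

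\begin{lemma}\label{lem:diag}
Let $m=1$ or $2$, and let $Q$ be any variety, with trivial action of $S$. For every $c\in\CH_*(X^m\times Q)$, the class $\sum_{a\in A}a\cdot c$ lies in the image of the exterior product $\CH_*(X^m)\otimes\CH_*(Q)\to\CH_*(X^m\times Q)$.
\end{lemma}

\begin{proof}
Put $Z_1=Y$ and $Z_2=Z$. By the Bruhat decomposition, $Z_2$ has a filtration by closed $M$-stable subsets whose strata are the varieties $M\times_{H_w}(U\cap wU)$. Here $w$ runs over the Weyl group, and $H_w=H\cap wHw^{-1}$ is an extension of $T$ by a unipotent group. The variety $Z_1$ is the stratum with $w=1$. By homotopy invariance, up to a shift of degrees,
$$\CH^M_*\big((M\times_{H_w}(U\cap wU))\times Q\big)=\CH^T_*(Q)=\CH^T_*(\mathrm{pt})\otimes\CH_*(Q).$$
Induction on the strata, with the localization sequence, shows that
$$\CH^M_*(Z_m)\otimes\CH_*(Q)\longrightarrow\CH^M_*(Z_m\times Q)$$
is onto. Restriction to an open subset is onto as well. The part of $Z_m$ over $\calO$ is $M\times_SX^m$, so
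$$\CH^S_*(X^m)\otimes\CH_*(Q)\longrightarrow\CH^S_*(X^m\times Q)$$
is onto.

Since $S^0$ is connected and solvable, $c$ lifts to an $S^0$-equivariant class. The transfer of this lift from $S^0$ to $S$ is an $S$-equivariant class whose underlying class is $\sum_aa\cdot c$. We write the transfer as a sum of exterior products and forget the action.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}(2)]
Apply Lemma \ref{lem:diag} with $m=2$, with $Q=X^2$, and with $c$ the class of the diagonal. We find that $\sum_{a\in A}a$ acts on $H^*(X^2,\mZ)$ by an operator of the form $x\mapsto\sum_i\big(\int x\cup\beta_i\big)\alpha_i$. Such an operator annihilates the torsion.

Let $p$ be a prime not dividing $|A|$. Then $H^*(X^2,\mZ_{(p)})^A$ is torsion free. Taking $A$-invariants is exact on $\mZ_{(p)}[A]$-modules, so the universal coefficient theorem gives
\begin{equation}\label{eq:dim}
\dim H^*(X^2,\mF_p)^A=\dim H^*(X^2,\mQ)^A.
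\end{equation}
Let $\eta$ be the character of $A$ on $H^*(X,\mQ)$. Let $N$ be the torsion subgroup of $H^*(X,\mZ)$ and $\zeta$ the Brauer character of $N/pN$. Since $p\nmid|A|$, it is the character of a complex representation. The modules $N/pN$ and $N[p]$ have the same composition factors, so $H^*(X,\mF_p)$ has Brauer character $\eta+2\zeta$. By the K\"unneth formula and Poincar\'e duality, \eqref{eq:dim} reads
$$\langle\eta+2\zeta,\eta+2\zeta\rangle=\langle\eta,\eta\rangle .$$
As $\langle\eta,\zeta\rangle\geq0$, this forces $\zeta=0$. Hence $N$ has no $p$-torsion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}(3)]
Now $S$ is connected and solvable. Lemma \ref{lem:diag}, with $m=1$ and $Q=X$, expresses the class of the diagonal in $\CH_*(X\times X)$ as a sum of exterior products. A smooth projective variety with such a decomposition has property (S), by \cite{ES}, Theorem 2.1.

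For rationality, consider $\widetilde X=\{g\in M\mid g^{-1}v\in U\}$, on which $S$ acts on the left and $H$ on the right. It is a principal $H$-bundle over $X$ and a principal $S$-bundle over the dense open subset $U\cap\calO$ of $U$. Hence
$$\mC(X)^S=\mC(\widetilde X)^{S\times H}=\mC(U)^H.$$
The group $H$ acts on $U$ by triangular matrices, so $\mC(U)^H$ is purely transcendental over $\mC$ by Miyata's theorem \cite{Mi}. For an action of a connected solvable group, the function field is purely transcendental over the field of invariants (\cite{Po}, Theorem 1). Applied to the action of $S$ on $X$, this shows that $X$ is rational.
\end{proof}

\end{document}
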